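\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\def\GammaL{\Gamma{\rm L}}
\def\eps{\varepsilon}
\def\dbF{{\mathbb F}}
\def\dbN{{\mathbb N}}
\def\dbQ{{\mathbb Q}}
\def\dbZ{{\mathbb Z}}
\def\calE{{\mathcal E}}
\def\calF{{\mathcal F}}
\def\fa{{\mathfrak a}}
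\def\fc{{\mathfrak c}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fn{{\mathfrak n}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\fsl{{\mathfrak{sl}}}

\begin{document}
\title[Groups covered by conjugates of subgroups of finite rank]
{On groups that can be covered by conjugates of finitely many subgroups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a profinite or residually finite group which is a union of finitely many conjugacy classes of subgroups of finite rank has finite rank itself. For a residually finite group, if the subgroups are also finitely generated, then one of them has finite index. For a profinite group the only obstruction to the latter conclusion comes from $p$-adic division algebras. This extends theorems of Barnea, Camina, Ershov and Lewis on cyclic and procyclic subgroups. We also complete their characterization of the profinite groups covered by conjugates of finitely many procyclic subgroups.
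\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

If a group is a union of finitely many subgroups, then by a lemma of B.~H.~Neumann \cite{Ne} one of them has finite index. We investigate how much of this survives when subgroups are replaced by conjugacy classes of subgroups.

\begin{Definition}
A {\it normal covering} of a discrete (resp. profinite) group $G$ is a finite family $H_1,\ldots,H_k$ of subgroups (resp. closed subgroups), not necessarily proper, such that $G=\bigcup_{i=1}^k H_i^G$. Here $H^G$ is the union of the conjugates of $H$.
\end{Definition}

Some restriction on $G$ is needed, since there are infinite finitely generated groups with two conjugacy classes \cite{Os}. The work closest to ours is that of Barnea, Camina, Ershov and Lewis \cite{BCEL} on groups with {\it finite NCC}, that is, groups with a normal covering by cyclic (resp. procyclic) subgroups. They showed that $\dbZ$ and the infinite dihedral group are the only infinite residually finite groups with finite NCC. They also listed the pro-$p$ groups with finite NCC and proved that profinite groups with finite NCC are virtually pronilpotent. Coverings by virtually cyclic subgroups had been studied earlier in solvable groups \cite{GW} and in finitely generated linear groups \cite{vPW}, in connection with a conjecture of Juan-Pineda and Leary \cite{JPL}.

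The (Pr\"ufer) {\it rank} $\rk(G)$ is the supremum of the minimal number of generators $d(H)$ over all finitely generated subgroups $H$ of $G$. For profinite $G$, subgroups are closed and generation is topological. Cyclic and procyclic groups have rank at most $1$, while virtually polycyclic groups and compact $p$-adic analytic groups have finite rank.

\begin{Question}
\label{q:main}
Suppose that $G$ has a normal covering by subgroups of finite rank. Does $G$ have finite rank? Does one of the subgroups have finite index?
\end{Question}

We answer Question~\ref{q:main} for residually finite groups and for profinite groups.

\subsection{Discrete groups}

\begin{Theorem}
\label{main:discrete}
Let $G$ be a residually finite discrete group with a normal covering $H_1,\ldots,H_k$ by subgroups of finite rank. The following hold:
\begin{itemize}
\item[(a)] $G$ has finite rank.
\item[(b)] The closure of some $H_i$ in the profinite completion $\widehat G$ is open.
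\item[(c)] If $H_1,\ldots,H_k$ are finitely generated, then some $H_i$ has finite index in $G$.
\end{itemize}
\end{Theorem}

\begin{Corollary}
A residually finite group with a normal covering by polycyclic (resp. finitely generated nilpotent, finitely generated abelian) subgroups is virtually polycyclic (resp. virtually nilpotent, virtually abelian).
\end{Corollary}

For cyclic $H_i$, part (c) says that $G$ is virtually cyclic. Together with the description of virtually cyclic groups with finite NCC \cite[Proposition~3.8]{vPW}, this gives \cite[Theorem~1.1]{BCEL}.

\begin{Remark}
The hypotheses of Theorem~\ref{main:discrete} are needed.

(1) Let $E$ be the algebraic closure of $\dbF_p$. The group $E\rtimes E^{\times}$ has infinite rank, but is covered by the conjugates of the rank one subgroups $\dbF_p$ and $E^{\times}$. So residual finiteness cannot be dropped even for metabelian groups.

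(2) Let $t$ act on $\dbZ[1/6]$ as multiplication by $2$. The residually finite group $\dbZ[1/6]\rtimes\la t\ra$ is covered by the conjugates of $\dbZ[1/6]$ and $\dbZ[1/2]\rtimes\la t\ra$, because $\dbZ$ maps onto $\dbZ[1/6]/(2^n-1)$ for all $n\neq 0$. Both subgroups have finite rank and infinite index. So finite generation cannot be dropped in (c).

(3) The groups $\PGL_1(D)$ discussed below, viewed as discrete groups, are residually finite and not virtually solvable, but have normal coverings by abelian subgroups.
\end{Remark}

\subsection{Profinite groups}

By a {\it $p$-adic division algebra} we mean a non-commutative finite-dimensional division algebra $D$ over $\dbQ_p$. The group $\PGL_1(D)=D^{\times}/Z(D)^{\times}$ is compact and $p$-adic analytic. It has a normal covering by abelian subgroups, as was shown by Jaikin-Zapirain \cite{Ja} and by B\"oge, Jarden and Lubotzky \cite{BJL}. Thus Neumann's lemma fails for normal coverings of profinite groups of finite rank. It turns out that these examples account for every failure.

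\begin{Definition}
A profinite group is of {\it division type} if it has an open subgroup isomorphic to an open subgroup of $\PGL_1(D_1)\times\cdots\times\PGL_1(D_m)$, where $m\geq 0$ and $D_j$ is a $p_j$-adic division algebra for some prime $p_j$. In particular, finite groups are of division type.
\end{Definition}

\begin{Theorem}
\label{main:profinite}
Let $G$ be a profinite group with a normal covering $H_1,\ldots,H_k$ by subgroups of finite rank. The following hold:
\begin{itemize}
\item[(a)] $G$ has finite rank.
\item[(b)] Some $H_i$ contains a closed normal subgroup $R$ of $G$ such that $G/R$ is of division type.
\end{itemize}
\end{Theorem}

The rank of $G$ is not bounded in terms of $k$ and the ranks of the $H_i$. Indeed, the finite groups $\dbF_{p^n}\rtimes\dbF_{p^n}^{\times}$ are covered by two conjugacy classes of cyclic subgroups. For pro-$p$ groups there is such a bound (see Proposition~\ref{prop:prop}).

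In \cite{BJL} a profinite group is called {\it finitely sliceable} if it has a normal covering by subgroups of infinite index. It is proved there that the groups $\PGL_1(D)$ have this property and that, for odd $p$, open subgroups of $\GL_2(\dbZ_p)$ do not. We determine all such groups of finite rank, which also shows that Theorem~\ref{main:profinite}(b) is optimal.

\begin{Corollary}
\label{cor:sliceable}
A profinite group of finite rank is finitely sliceable if and only if it has an infinite quotient of division type.
\end{Corollary}

For procyclic subgroups, the last assertion of the next result is \cite[Theorem~1.5]{BCEL}.

\begin{Corollary}
\label{cor:abelian}
Suppose that a profinite group $G$ has a normal covering by abelian subgroups of finite rank. Then some open subgroup of $G$ is a central extension of a group of division type. In particular, $G$ is virtually pronilpotent.
\end{Corollary}

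The results of \cite{BCEL} describe profinite groups with finite NCC only up to passing to an open subgroup. Our last theorem, a short deduction from those results, removes this restriction.

\begin{Theorem}
\label{main:NCC}
A profinite group $G$ has finite NCC if and only if the following hold:
\begin{itemize}
\item[(i)] $G$ is virtually pronilpotent.
\item[(ii)] The Sylow pro-$p$ subgroups of $G$ are procyclic for all but finitely many $p$.
\item[(iii)] For every $p$, a Sylow pro-$p$ subgroup of $G$ is finite, procyclic, infinite prodihedral (with $p=2$), or isomorphic to an open torsion-free subgroup of $\PGL_1(D)$, where $D$ is the quaternion division algebra over $\dbQ_p$.
\end{itemize}
\end{Theorem}

{\bf Countable coverings.} We do not solve \cite[Problem~1]{BCEL}, which concerns countably many conjugacy classes of procyclic subgroups. The group $\dbZ_p^{\times}\ltimes\dbZ_p$ mentioned there shows that Theorem~\ref{main:profinite}(b) is false for countable families. We do not know whether part (a) remains true for them.

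\subsection{Outline of the paper}

\begin{itemize}
\item In \S~\ref{sec:basic} we collect general facts about normal coverings and bound the rank in the pro-$p$ case.
\item Theorem~\ref{main:profinite}(a) is proved in \S~\ref{sec:solvable} and \S~\ref{sec:chief}. As in \cite{BCEL}, we first reduce to prosolvable groups, using the classification of finite simple groups, and then study the action on chief factors. In our setting the number of orbits on the lines of a chief factor has no obvious bound, so the second step needs a different argument.
\item In \S~\ref{sec:Lie} we study coverings of $p$-adic Lie algebras. In \S~\ref{sec:large} we deduce Theorem~\ref{main:profinite}(b) and Corollaries~\ref{cor:sliceable} and~\ref{cor:abelian}.
\item Theorems~\ref{main:discrete} and~\ref{main:NCC} are proved in \S~\ref{sec:discrete} and \S~\ref{sec:NCC}, respectively.
\item In \S~\ref{sec:top} we give an application to classifying spaces.
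\end{itemize}

\section{Basic properties of normal coverings}
\label{sec:basic}

In a profinite group all subgroups, including commutator and power subgroups, are taken to be closed, and homomorphisms are continuous. We write $G^e$ for the subgroup generated by the $e^{\rm th}$ powers. If $F$ is pronilpotent, $F_p$ is its Sylow pro-$p$ subgroup and $F_{p'}=\prod_{q\neq p}F_q$. A {\it normal section} of $G$ is a quotient $K/L$ of normal subgroups of $G$. A {\it chief factor} of a profinite group $G$ is a minimal normal subgroup $K/L$ of a finite quotient $G/L$. Recall that finiteness of rank passes to subgroups, quotients and extensions.

\subsection{Subgroups and quotients}

We use Neumann's lemma in the following form \cite{Ne}: if a group is a union of at most $k$ cosets of subgroups, then one of these subgroups has index at most $k$.

\begin{Lemma}
\label{lem:heredity}
Let $H_1,\ldots,H_k$ be a normal covering of $G$.
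\begin{itemize}
\item[(i)] If $K/L$ is a normal section of $G$, then the $G$-conjugates of the subgroups $(H_i\cap K)L/L$ cover $K/L$.
\item[(ii)] If $U$ has finite index in $G$ (and is open in the profinite case), then finitely many subgroups of the form $H_i^t\cap U$, $t\in G$, form a normal covering of $U$.
\item[(iii)] If $G$ is virtually abelian, then some $H_i$ has finite index.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) is clear. In (ii) let $t$ run over representatives of the cosets $tU$. For (iii) apply (ii) and Neumann's lemma to an abelian subgroup of finite index.
\end{proof}

Parts (i) and (ii) will often be used without reference.

\begin{Lemma}
\label{lem:affine}
Let $G=HA$, and suppose that $A$ and $B$ are normal in $G$ with $H\cap A\leq B\leq A$. Let $C=C_G(A/B)$. Then $H^G\cap C\subseteq HB$ and $HB\cap A=B$.
\end{Lemma}
\begin{proof}
Every element of $H^G$ has the form $h^a$ with $h\in H$ and $a\in A$. If $h^a\in C$, then $h\in C$, whence $h^a=h[h,a]\in hB$. Also $HB\cap A=(H\cap A)B=B$.
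\end{proof}

\subsection{Some restrictions in the profinite case}

A {\it $(k,r)$-covering}, where $k,r\geq1$, is a normal covering by $k$ subgroups of rank at most $r$. In this subsection $G$ is a profinite group with a $(k,r)$-covering $H_1,\ldots,H_k$.

\begin{Lemma}
\label{lem:length}
Let $V$ be a finite elementary abelian normal section of $G$. Then $V$ is the union of the $G$-translates of $k$ subspaces of dimension at most $r$, and its composition length as a $G$-module is at most $kr$.
\end{Lemma}
\begin{proof}
The subspaces $W_1,\ldots,W_k$ are given by Lemma~\ref{lem:heredity}(i). If $V'\subsetneq V''$ are submodules, the invariant set $V''\setminus V'$ meets some $W_i$. Hence $\sum_i\dim(W_i\cap V')<\sum_i\dim(W_i\cap V'')\leq kr$.
\end{proof}

\begin{Lemma}
\label{lem:power}
For every $e\in\dbN$ the subgroup $G^e$ is open.
\end{Lemma}
\begin{proof}
The order of a finite group is bounded in terms of its rank and exponent (apply \cite[Theorem~2.13 and Corollary~2.8]{DDMS} to Sylow subgroups). So each $H_i$ has finite image in $G/G^e$, and $G/G^e$ has finitely many conjugacy classes. These classes are closed, hence open. In particular, $\{1\}$ is open in $G/G^e$.
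\end{proof}

The next proof uses the theory of powerful groups, due to Lubotzky and Mann.

\begin{Proposition}
\label{prop:prop}
Suppose that every chief factor of $G$ has rank at most $d$, and put $m=krd$. Then every normal pro-$p$ subgroup $P$ of $G$ satisfies
$$\rk(P)\leq m(\lceil\log_2 m\rceil+2).$$
In particular, if $G$ is pro-$p$, then $\rk(G)\leq kr(\lceil\log_2 kr\rceil+2)$.
\end{Proposition}
\begin{proof}
We may assume that $G$ is finite. If $N$ is a characteristic subgroup of $P$, then $d(N)\leq m$ by Lemma~\ref{lem:length} applied to $N/\Phi(N)$.

Let $V$ be the intersection of the kernels of all homomorphisms $P\to\GL_m(\dbF_p)$. Put $W=V$ for odd $p$ and $W=V^2$ for $p=2$. Since $d(W)\leq m$, the group $W$ is powerful by \cite[Proposition~2.12]{DDMS}, and so $\rk(W)\leq m$ by \cite[Theorem~2.9]{DDMS}. By \cite[Lemma~2.11]{DDMS}, the Frattini series $P\geq\Phi(P)\geq\Phi(\Phi(P))\geq\cdots$ enters $W$ after at most $\lceil\log_2m\rceil+1$ steps. Each factor of this series has rank at most $m$, and the result follows.
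\end{proof}

\section{Reduction to the prosolvable case}
\label{sec:solvable}

\begin{Theorem}
\label{thm:prosolvable}
A profinite group with a normal covering by subgroups of finite rank has an open normal prosolvable subgroup.
\end{Theorem}

The idea of counting classes of involutions in products of simple groups comes from \cite[\S~2,3]{BCEL}. To use it here we need a known fact, whose short proof we include.

\begin{Lemma}
\label{lem:involutions}
In a finite powerful $2$-group $P$ the equation $x^2=1$ has at most $2^{d(P)}$ solutions.
\end{Lemma}
\begin{proof}
Let $P_i=P^{2^{i-1}}$. By \cite[Theorem~2.7]{DDMS} we have $[P_i,P]\leq P_{i+2}$, and squaring induces an epimorphism $\theta_i:P_i/P_{i+1}\to P_{i+1}/P_{i+2}$. Thus $(xy)^2\equiv x^2y^2\pmod{P_{i+2}}$ for $x\in P$ and $y\in P_i$. Hence the set $X_i=\{xP_i: x^2\in P_{i+1}\}$ is well defined, and the fibres of the natural map $X_{i+1}\to X_i$ have at most $|\ker\theta_i|$ elements. Since $|X_1|=1$, we get $|X_i|\leq\prod_j|\ker\theta_j|=|P:P_2|=2^{d(P)}$. For large $i$, the set $X_i$ is the set of solutions.
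\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prosolvable}]
Let $H_1,\ldots,H_k$ be a $(k,r)$-covering of $G$, and put $t=k2^r$. Let $T_i$ be a Sylow pro-$2$ subgroup of $H_i$. Having finite rank, $T_i$ contains an open powerful subgroup $P_i$. Choose an open normal subgroup $U$ of $G$ with $U\cap T_i\leq P_i$ for all $i$.

Let $L\leq U$ be open and normal in $G$. An involution in $U/L$ lifts to a pro-$2$ element of $U$, which is conjugate into some $U\cap T_i\leq P_i$. By Lemma~\ref{lem:involutions}, $U/L$ has at most $t$ $G$-classes of involutions. Non-abelian finite simple groups have even order, and in a direct product of such groups the number of non-trivial coordinates of an element is preserved by automorphisms. Therefore:
\begin{itemize}
\item[(*)] if a finite normal section $K/L$ of $G$, with $K\leq U$ and $L$ open, is a direct product of $s$ non-abelian simple groups, then $s\leq t$.
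\end{itemize}
The subgroup $B=U\cap G^{t!}$ is open by Lemma~\ref{lem:power}, and it normalizes each simple factor of each section as in (*).

Let $L\leq B$ be open and normal in $G$. Take a chief series of $G/L$ passing through $B/L$, and let $C$ be the intersection of the centralizers in $B$ of its non-abelian factors lying below $B$. Intersecting the series with $C$ shows that $C/L$ is solvable. The group $B/C$ embeds in $\prod_S\Aut(S)$, where $S$ runs over the simple factors of these chief factors. Let $E/C$ be the last term of the derived series of $B/C$.

By the classification of finite simple groups, $\Aut(S)/\Inn(S)$ is solvable, so $E/C\leq\prod_S\Inn(S)$. Moreover $E/C$ maps onto each $\Inn(S)$, since the image of $B$ contains this perfect group. A subdirect product of non-abelian simple groups is a direct product of such groups, and by (*) the group $E/C$ has at most $t$ simple factors. Thus $B/L$ has at most $t$ non-abelian composition factors. If $L$ is chosen to maximize their number, then $L$ is prosolvable.
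\end{proof}

\section{Bounding the chief factors}
\label{sec:chief}

In this section we prove Theorem~\ref{main:profinite}(a). We write $\GammaL_1(q)$ for the group of maps $x\mapsto\lambda\sigma(x)$ of $\dbF_q$, where $\lambda\in\dbF_q^{\times}$ and $\sigma\in\Aut(\dbF_q)$.

\begin{Lemma}
\label{lem:linear}
Given $k$ and $r$, there exists $n_0$ with the following property. Let $p$ be a prime, $n\geq n_0$, and $T$ a solvable irreducible subgroup of $\GL(V)$, where $V=\dbF_p^n$. Suppose that $V$ is the union of the $T$-translates of $k$ subspaces of dimension at most $r$. Then $n=at$ with $t<2^{kr}$, and $V$ can be identified with $\dbF_{p^a}^{\,t}$ so that $T\leq\GammaL_1(p^a)\wr\Sym(t)$.
\end{Lemma}
\begin{proof}
Choose a decomposition $V=V_1\oplus\cdots\oplus V_t$ into non-zero subspaces permuted by $T$, with $t$ maximal. The stabilizer of $V_1$ induces on $V_1$ a primitive irreducible group $X$, and $T\leq X\wr\Sym(t)$.

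Call the number of non-zero components of a vector its weight. If $t\geq 2^{kr}$, there are vectors of weights $1,2,4,\ldots,2^{kr}$. Since $T$ preserves weights, one of the $k$ subspaces contains vectors of $r+1$ of these weights. Each weight exceeds the sum of the smaller ones, so these vectors are linearly independent, a contradiction. Hence $t<2^{kr}$.

Let $m=\dim V_1$, and let $Y$ be a maximal solvable subgroup of $\GL(V_1)$ containing $X$. By Suprunenko's description of maximal primitive solvable groups \cite[\S~19,20]{Su}, we have $m=ae$, and $Y$ has normal subgroups $A\leq E\leq C$ such that
\begin{itemize}
\item $A$ is the multiplicative group of a subfield of ${\rm End}(V_1)$ of order $p^a$;
\item $C=C_Y(A)$, so that $|Y:C|\leq a$;
\item $E/A$ is abelian of order $e^2$, and $C/E$ acts faithfully on it.
\end{itemize}
If $e=1$, then $X\leq\GammaL_1(p^m)$ and we are done. Let $e\geq2$. A group of order $N$ has at most $N^{\log_2N}$ automorphisms, so $|X|\leq p^{m/2}m^{3+4\log_2m}$. On the other hand, $p^{mt}\leq kp^r|T|\leq kp^r\,t!\,|X|^t$. It follows that
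$$p^{m/2-r}\leq k\,t!\,m^{3+4\log_2m}.$$
This bounds $m$, and hence $n$, in terms of $k$ and $r$.
\end{proof}

\begin{Proposition}
\label{prop:chief}
Let $G$ be a prosolvable group with a normal covering by subgroups of finite rank. Then the chief factors of $G$ have bounded rank.
\end{Proposition}
\begin{proof}
Let $H_1,\ldots,H_k$ be a $(k,r)$-covering, and suppose that $V_m=K_m/L_m$, $m\in\dbN$, are chief factors whose dimensions tend to infinity. By Lemmas~\ref{lem:length} and~\ref{lem:linear} we may assume that the image $T_m$ of $G$ in $\GL(V_m)$ lies in $\GammaL_1(q_m)\wr\Sym(t_m)$. Here $q_m=p_m^{a_m}$, $t_m<2^{kr}$ and $a_m\to\infty$. Let $\Theta_m=(\dbF_{q_m}^{\times})^{t_m}$, a normal subgroup of this wreath product.

Put $B=G^{(2^{kr})!}$ and $N=[B,B]$. Then $N$ acts on each $V_m$ through $\Theta_m$. By Lemmas~\ref{lem:power} and~\ref{lem:heredity}(iii), $G/N$ has finite rank. If $K_m\cap N\leq L_m$, then $V_m$ is isomorphic to a section of $G/N$, which is impossible for large $m$. Passing to a subsequence, we may therefore assume that there exists $g_0\in(K_1\cap N)\setminus L_1$, and that the set
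$$I=\{i: H_i\cap K_m\not\leq L_m\}$$
does not depend on $m$.

Take $m$ large and omit it from $T_m,\Theta_m,q_m,p_m,a_m,t_m$. Let $\Theta'$ be the intersection of $\Theta$ with the image of $L_1$ in $T$. We have $|T:T\cap\Theta|\leq a^tt!$ and, by Lemma~\ref{lem:length}, $q^t\leq kp^r|T|$. Hence
$$|\Theta'|\geq\frac{q^t}{|G:L_1|\,k\,p^r\,a^t\,t!}.$$
At most $trp^rq^{t-1}$ elements of $\Theta$ have a coordinate of degree at most $r$ over $\dbF_p$. Since $t$ is bounded and $a\to\infty$, this number is less than $|\Theta'|$ for large $m$. So some $g\in g_0L_1$ acts on $V_m$ as an element of $\Theta$ all of whose coordinates have degree greater than $r$. Then neither $g$ nor any conjugate of $g$ preserves a non-zero subspace of $V_m$ of dimension at most $r$.

Some conjugate of $g$ lies in some $H_i$. As $g\in K_1\setminus L_1$, we have $i\in I$. But then $(H_i\cap K_m)L_m/L_m$ is a non-zero $H_i$-invariant subspace of dimension at most $r$, a contradiction.
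\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:profinite}(a)]
By Theorem~\ref{thm:prosolvable} we may assume that $G$ is prosolvable. By Proposition~\ref{prop:chief} its chief factors have rank at most $d$ for some $d$. The intersection $F$ of their centralizers is a characteristic pronilpotent subgroup, and $\rk(F)=\sup_p\rk(F_p)$ is finite by Proposition~\ref{prop:prop}.

By Mal'cev's theorem \cite[Chapter~3]{We}, a solvable irreducible linear group of degree at most $d$ has an abelian normal subgroup of index at most some $\mu=\mu(d)$. So the open subgroup $G^{\mu!}$ acts on every chief factor as an abelian group. Thus $G/F$ is virtually abelian, and it has finite rank by Lemma~\ref{lem:heredity}(iii).
\end{proof}

The same proof yields the following known facts, which we will need later. Let $O_{p'}(G)$ be the largest normal pro-$p'$ subgroup of $G$, and put $G(p)=G/O_{p'}(G)$.

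\begin{Corollary}
\label{cor:structure}
Let $G$ be a profinite group of finite rank.
\begin{itemize}
\item[(i)] $G$ has a normal pronilpotent subgroup $F$ such that $G/F$ is virtually abelian.
\item[(ii)] For each prime $p$ the group $G(p)$ is virtually pro-$p$, and hence $p$-adic analytic.
\end{itemize}
\end{Corollary}
\begin{proof}
We have just proved (i). For (ii), choose an open normal subgroup $U\geq F$ which centralizes $F_p/\Phi(F_p)$ and has $U/F$ abelian. Then $U$ acts on $F_p$ as a pro-$p$ group, so all chief factors of $U/F_{p'}$ are central. Thus $U/F_{p'}$ is pronilpotent, and $U/O_{p'}(U)$ is pro-$p$.
\end{proof}

\section{Coverings of $p$-adic Lie algebras}
\label{sec:Lie}

All Lie algebras in this section are finite-dimensional over $\dbQ_p$. A semisimple Lie algebra is {\it anisotropic} if it has no non-zero nilpotent element, and {\it isotropic} otherwise. The anisotropic simple algebras are exactly the algebras $\fsl_1(D)$, that is, the Lie algebras of the groups $\PGL_1(D)$ \cite[Theorem~6.5]{PR}. Hence a compact $p$-adic analytic group with anisotropic Lie algebra is of division type.

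\begin{Definition}
For a Lie algebra $\fg$, let $\fr(\fg)$ be the smallest ideal such that $\fg/\fr(\fg)$ is semisimple and anisotropic (possibly zero). This is the preimage of the sum of the isotropic simple ideals of $\fg/{\rm rad}(\fg)$.
\end{Definition}

\begin{Proposition}
\label{prop:Lie}
Let $P$ be a compact $p$-adic analytic group with Lie algebra $\fg$. Let $\fh_1,\ldots,\fh_k$ be subalgebras, none of which contains $\fr(\fg)$. Then $\bigcup_i\Ad(P)\fh_i\neq\fg$.
\end{Proposition}

We first treat the simple case.

\begin{Lemma}
\label{lem:simple}
Let $\fs$ be an isotropic simple Lie algebra, $\Gamma$ a compact subgroup of $\Aut(\fs)$, and $W_1,\ldots,W_k$ proper subalgebras. Then $\bigcup_i\Gamma W_i\neq\fs$.
\end{Lemma}
\begin{proof}
Let ${\bf S}$ be the identity component of the algebraic group $\Aut(\fs)$. Being semisimple, it has a maximal torus defined and anisotropic over $\dbQ_p$ \cite[Theorem~6.21]{PR}. Let $\ft\subseteq\fs$ be the Lie algebra of this torus. We will find an element of $\ft$ and a conjugate of it that lies outside $\bigcup_i\Gamma W_i$.

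{\it Step 1: choosing an element of $\ft$.} Call a subalgebra $W$ {\it full} if it contains a Cartan subalgebra of $\fs$. Suppose that the action map ${\bf S}\times W\to\fs$ is dominant. Then its differential is surjective at some point $(1,y)$ with $y\in W$ regular semisimple, that is, $[\fs,y]+W=\fs$. Since $W$ is invariant under the semisimple operator $\ad y$, it contains the centralizer of $y$, so $W$ is full.

Consequently, the sets $\Aut(\fs)W_i$ with $W_i$ not full lie in a proper Zariski closed ${\bf S}$-invariant set $Z$. As ${\bf S}\ft$ is Zariski dense, we can choose a regular element $x\in\ft\setminus Z$. A full subalgebra $M$ containing $x$ must contain $\ft$. Indeed, $M$ has rank $\dim\ft$, so the generalized null space $M\cap\ft$ of $\ad x$ on $M$ has dimension at least $\dim\ft$.

{\it Step 2: subalgebras containing $\ft$.} Such a subalgebra $M$ is determined by its set of roots $\Psi$, which is closed and Galois-invariant. In particular, there are only finitely many proper ones, say $M_1,\ldots,M_s$. The set $\Psi^u=\{\alpha\in\Psi:-\alpha\notin\Psi\}$ is closed and disjoint from $-\Psi^u$, so it lies in a system of positive roots \cite[VI, \S~1.7]{Bo}. The sum of its elements is a Galois-invariant character of an anisotropic torus, hence zero. Therefore $\Psi^u$ is empty, and the Killing form of $\fs$ is non-degenerate on $M$.

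For a non-degenerate subspace $M$, let $\pi(M)\in{\rm End}(\fs)$ be the orthogonal projection onto $M$. Let $\Omega$ be the compact set of all $\gamma\pi(W_i)\gamma^{-1}$ with $\gamma\in\Gamma$ and $W_i$ non-degenerate. Suppose that $gx\in\gamma W_i$ for some $g\in\Aut(\fs)$ and $\gamma\in\Gamma$. By Step~1, $W_i$ is full and $g^{-1}\gamma W_i=M_j$ for some $j$, whence $g\pi(M_j)g^{-1}\in\Omega$. So it suffices to find $g$ such that $g\pi(M_j)g^{-1}\notin\Omega$ for all $j$.

{\it Step 3: leaving $\Omega$.} Let $e_0\neq 0$ be nilpotent. The group ${\bf S}(\dbQ_p)$ is Zariski dense in ${\bf S}$, so the orbit ${\bf S}(\dbQ_p)e_0$ spans $\fs$. As $M_j$ is not an ideal, this orbit does not lie in the normalizer of $M_j$. Since ${\bf S}$ is irreducible, some element $e$ of the orbit normalizes none of the $M_j$. Put $g_\lambda=\exp(\lambda\ad e)$ for $\lambda\in\dbQ_p$. Each $g_\lambda\pi(M_j)g_\lambda^{-1}$ is a polynomial in $\lambda$ with linear term $\lambda[\ad e,\pi(M_j)]\neq0$. Hence all of them lie outside $\Omega$ when $|\lambda|$ is large.
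\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lie}]
We use induction on $\dim\fg$. If $\fr(\fg)=0$, then $k=0$ and there is nothing to prove. Otherwise let $V\subseteq\fr(\fg)$ be a minimal ideal of $\fg$. Replacing $P$ by an open uniform subgroup, and each $\fh_i$ by finitely many conjugates, we may assume that $V$ is the Lie algebra of a normal subgroup of $P$.

Let $Y$ be the complement in $\fg$ of the union of those $\Ad(P)\fh_i$ for which $V\subseteq\fh_i$. Since $\fr(\fg/V)=\fr(\fg)/V$, the set $Y$ is non-empty by induction. It is open, and $v+\eps y\in Y$ whenever $v\in V$, $y\in Y$ and $\eps\neq0$. From now on $i$ ranges over the remaining indices, for which $W_i=\fh_i\cap V$ is a proper subalgebra of $V$. It suffices to find $v\in V$ and $y\in Y$ such that $v+\eps y\notin\Ad(P)\fh_i$ for all these $i$ and all small $\eps\neq0$.

{\it Case 1: $V$ is non-abelian.} Then $V$ is a simple direct summand of $\fg$, and it is isotropic since $V\subseteq\fr(\fg)$. By Lemma~\ref{lem:simple} there exists $v\in V$ outside all the sets $\Ad(P)W_i=V\cap\Ad(P)\fh_i$. The sets $\Ad(P)\fh_i$ are closed, so any $y\in Y$ will do.

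{\it Case 2: $V$ is abelian.} Let $P_i$ be the stabilizer of $W_i$ in $P$. Its Lie algebra is $\fn_i=\{y\in\fg:[y,W_i]\subseteq W_i\}$. The set
$$Z_i=\Ad(P)(\fn_i\times W_i)\subseteq\fg\times V$$
is an analytic image of the manifold $(P\times\fn_i\times W_i)/P_i$. This manifold has dimension $\dim\fg+\dim W_i<\dim(\fg\times V)$, so $Z_i$ has measure zero. Choose $(y,v)\in Y\times V$ outside all the $Z_i$.

Suppose that $v+\eps_ny\in\Ad(g_n)\fh_i$ for some fixed $i$, where $0\neq\eps_n\to0$ and $g_n\in P$. We may assume that $g_n\to g$. The element $v+\eps_ny$ normalizes $\Ad(g_n)W_i$, and $v$ centralizes it, so $y\in\Ad(g_n)\fn_i$. In the limit we get $y\in\Ad(g)\fn_i$ and $v\in V\cap\Ad(g)\fh_i=\Ad(g)W_i$. Thus $(y,v)\in Z_i$, a contradiction.
\end{proof}

\section{Large subgroups of profinite groups of finite rank}
\label{sec:large}

In this section $G$ is a profinite group of finite rank. For $H\leq G$ let $L_p(H)$ be the Lie algebra of the image of $H$ in $G(p)$. It is also the Lie algebra of a Sylow pro-$p$ subgroup of $H$. Indices are supernatural numbers. Thus $p$ divides $|G:H|$ if and only if $H$ contains no Sylow pro-$p$ subgroup of $G$, and the $p$-part of $|G:H|$ is finite if and only if $L_p(H)=L_p(G)$.

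We will use the following observation. If $S$ is a finite set of primes and $G$ maps onto a virtually pro-$p$ group $\Gamma_p$ for each $p\in S$, then the image of $G$ in $\prod_{p\in S}\Gamma_p$ is open. This holds because a subgroup of a product of pro-$p$ groups for distinct primes is the product of its projections.

\begin{Definition}
A subgroup $H$ of $G$ is {\it large} if
\begin{itemize}
\item[(L1)] $L_p(H)\supseteq\fr(L_p(G))$ for every prime $p$, and
\item[(L2)] only finitely many primes divide $|G:H|$.
\end{itemize}
\end{Definition}

Largeness is not affected by conjugating $H$, or by replacing $(G,H)$ with $(U,H\cap U)$ for an open subgroup $U$. Theorem~\ref{main:profinite}(b) follows from part (a) and the next two results.

\begin{Lemma}
\label{lem:large}
A large subgroup $H$ contains a normal subgroup $R$ of $G$ such that $G/R$ is of division type.
\end{Lemma}
\begin{proof}
Let $S$ be the set of primes dividing $|G:H|$. For $p\in S$ put $\fa_p=L_p(G)/\fr(L_p(G))$, and let $\Gamma_p$ be the image of $G$ in $\Aut(\fa_p)$. The Lie algebra of $\Gamma_p$ is $\fa_p$. So if $R_1$ is the kernel of $G\to\prod_{p\in S}\Gamma_p$, then $G/R_1$ is of division type.

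Let $Q$ be a Sylow pro-$p$ subgroup of $H$, contained in a Sylow pro-$p$ subgroup $P$ of $G$. Then $R_1\cap Q$ and $R_1\cap P$ are Sylow subgroups of $R_1\cap H$ and $R_1$, respectively. They coincide if $p\notin S$. If $p\in S$, the Lie algebra of $R_1\cap P$ lies in $\fr(L_p(G))\subseteq L_p(H)$, so $R_1\cap Q$ is open in $R_1\cap P$. Thus $R_1\cap H$ is open in $R_1$.

Since $R_1$ is finitely generated, it has finitely many open subgroups of each index. So the intersection $R$ of the $G$-conjugates of $R_1\cap H$ is open in $R_1$. Some open subgroup of $G/R$ meets the finite group $R_1/R$ trivially, and hence $G/R$ is of division type.
\end{proof}

\begin{Theorem}
\label{thm:large}
Every normal covering of a profinite group of finite rank has a large member.
\end{Theorem}
\begin{proof}
Suppose that $H_1,\ldots,H_k$ is a normal covering of $G$ with no large member. Let $F$ be as in Corollary~\ref{cor:structure}. Passing to an open subgroup containing $F$, we may assume that $G/F$ is abelian. Passing further to the intersection of those $H_iF$ which are open, we may assume that each $H_iF$ either equals $G$ or is not open. Every index $i$ then has one of the following types.
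\begin{itemize}
\item[I.] $H_i$ fails (L1) at some prime $p_i$.
\item[II.] Infinitely many primes divide $|G:H_iF|$.
\item[III.] $H_iF=G$, and $F_q\not\leq H_i$ for infinitely many primes $q$.
\end{itemize}
Indeed, suppose that $H_i$ satisfies (L1). Then $L_p(G)/L_p(H_iF)$ is both abelian and semisimple, hence zero, for every $p$. So if $i$ is not of type II, then $H_iF$ is open and thus equals $G$. In this case $H_i$ contains a Sylow pro-$q$ subgroup of $G$ whenever $F_q\leq H_i$. As (L2) fails, $i$ is of type III. We assign a single type to each $i$.

{\it Step 1: types II and III.} Let $S$ be the set of the primes $p_i$, and put $K=\bigcap_{p\in S}O_{p'}(G)$ (so $K=G$ if $S$ is empty). Only finitely many primes divide $|G:K|$. For $i$ of type III choose a prime $q_i>k$, not dividing $|G:K|$, with $F_{q_i}\not\leq H_i$. Then
$$B_i=(H_i\cap F)\,\Phi(F_{q_i})\,F_{q_i'}$$
is a proper open subgroup of $F$ with $F/B_i$ an abelian $q_i$-group. It is normalized by $H_i$ and $F$, hence by $G$. Let $C$ be the intersection of the subgroups $C_G(F/B_i)$. It is open, normal and contains $F$. Put $N=K\cap C$.

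Let $X_i=H_iF$ for $i$ of type II and $X_i=H_iB_i$ for $i$ of type III. We claim that in both cases
\begin{equation}
\label{eq:index}
H_i^G\cap C\subseteq X_i\qquad\mbox{and}\qquad |N:N\cap X_i|>k.
\end{equation}
In type II the subgroup $X_i$ is normal, which gives the inclusion. Some prime $q>k$ divides $|G:X_i|$ but not $|G:N|$, and so $q$ divides $|NX_i:X_i|$. In type III the inclusion holds by Lemma~\ref{lem:affine}. The same lemma gives $|F_{q_i}:F_{q_i}\cap X_i|=|F:B_i|\geq q_i$, and $F_{q_i}\leq N$. This proves \eqref{eq:index}.

{\it Step 2: type I.} For $p\in S$, Proposition~\ref{prop:Lie} provides $x_p\in L_p(G)$ lying outside $\Ad(G(p))L_p(H_i)$ for all $i$ of type I with $p_i=p$. For large $n$ the element $g_p=\exp(p^nx_p)$ lies in an open normal uniform subgroup of $G(p)$. It is not conjugate into the image of any of these $H_i$, since otherwise a conjugate of $\log g_p=p^nx_p$ would lie in $L_p(H_i)$.

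The image of $C$ in $\prod_{p\in S}G(p)$ is open. So for large $n$ there is $g\in C$ with image $(g_p)_{p\in S}$. The coset $gK$ is then disjoint from $H_i^G$ for all $i$ of type I.

It follows that the coset $gN\subseteq gK\cap C$ is covered by the sets $H_i^G$ of types II and III. By \eqref{eq:index}, $N$ is a union of at most $k$ cosets of subgroups of index greater than $k$. This contradicts Neumann's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sliceable}]
The `only if' direction is immediate from Theorem~\ref{main:profinite}(b). Conversely, suppose that $G$ has an infinite quotient of division type. Then $G$ maps onto a compact open subgroup $\Gamma$ of $\Aut(\fa)$ for some non-zero anisotropic Lie algebra $\fa$ over some $\dbQ_p$. It suffices to show that $\Gamma$ is finitely sliceable. By compactness, it is enough to cover a neighborhood of each $\gamma\in\Gamma$ by the conjugates of finitely many non-open subgroups.

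By the Jordan decomposition, all elements of $\fa$ and of $\Aut(\fa)$ are semisimple. Let $\gamma\neq1$. The Lie algebra of $C_\Gamma(\gamma)$ is $\ker(\gamma-1)\neq\fa$, and $\fa=\ker(\gamma-1)\oplus(\gamma-1)\fa$. So the conjugation map $\Gamma\times C_\Gamma(\gamma)\to\Gamma$ is a submersion at $(1,\gamma)$, and $C_\Gamma(\gamma)^\Gamma$ is a neighborhood of $\gamma$.

Now let $\gamma=1$. For $0\neq x\in\fa$ with centralizer $\fc(x)$ we have $\fa=\fc(x)\oplus[\fa,x]$, so in the same way $\Gamma\fc(x)$ is a neighborhood of $x$. Since the projective space of $\fa$ is compact, $\fa=\bigcup_{j=1}^s\Gamma\fc(x_j)$ for some non-zero $x_1,\ldots,x_s$. Exponentiating, we see that the conjugates of the stabilizers of $x_1,\ldots,x_s$ cover a neighborhood of $1$. These stabilizers are not open, since $\fa$ has trivial center.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
The group $G$ has finite rank by Theorem~\ref{main:profinite}(a). The union of the sets $H_i^G$ over the non-large members $H_i$ of the covering is closed. By Theorem~\ref{thm:large} its complement $O$ is non-empty.

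For each large $H_i$ choose $R_i\leq H_i$ as in Lemma~\ref{lem:large}. As $H_i$ is abelian, $H_i^G\subseteq C_G(R_i)$. Thus finitely many closed subgroups $C_G(R_i)$ cover the open set $O$, so one of them is open. This subgroup is a central extension of the group $C_G(R_i)/R_i$, which is of division type. Finally, groups of division type are virtually pronilpotent, and hence so are their central extensions.
\end{proof}

\section{Proof of Theorem~\ref{main:discrete}}
\label{sec:discrete}

\subsection{Solvable and linear groups}

\begin{Lemma}
\label{lem:field}
Let $E$ be a field of characteristic zero, $T\leq E^{\times}$ a subgroup of finite rank, and $W\subseteq E$ a $\dbQ$-subspace of finite dimension $n$. If $E=\bigcup_{t\in T}tW$, then $[E:\dbQ]\leq n$.
\end{Lemma}
\begin{proof}
Choose a finitely generated subgroup $T_0\leq T$ with $T/T_0$ periodic. Suppose that $[E:\dbQ]>n$, and choose a finitely generated subfield $E_0\supseteq T_0$ with $[E_0:\dbQ]>n$.

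There are inequivalent non-trivial discrete valuations $v_0,\ldots,v_n$ of $E_0$ which vanish on $T_0$ and have the same restriction $v$ to $\dbQ$. If $E_0$ is a number field, take valuations above a large rational prime that splits completely. Otherwise $E_0$ is a finite extension of a rational function field $E_1(z)$, and we take valuations above $n+1$ of the places $z=c$, $c\in\dbZ$, avoiding the finitely many at which a generator of $T_0$ has a zero or a pole. Extend each $v_i$ to $E$. The extensions vanish on $T$.

By weak approximation there are $x_0,\ldots,x_n\in E_0$ with $v_j(x_j)=0$ and $v_i(x_j)>0$ for $i\neq j$. Write $x_j=t_jw_j$ with $t_j\in T$ and $w_j\in W$, so that $v_i(w_j)=v_i(x_j)$. There is a non-trivial relation $\sum c_jw_j=0$ over $\dbQ$. If $v(c_j)$ is minimal, then $v_j(c_jw_j)<v_j(c_iw_i)$ for all $i\neq j$, which is impossible.
\end{proof}

\begin{Proposition}
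\label{prop:nilab}
Let $G$ be a discrete group with a normal covering by subgroups of finite rank. If $G$ has a torsion-free nilpotent normal subgroup $N$ with $G/N$ virtually abelian, then $G$ has finite rank.
\end{Proposition}
\begin{proof}
We may assume that $T=G/N$ is abelian. It has finite rank by Lemma~\ref{lem:heredity}(iii). Let $A$ be a factor of the upper central series of $N$. Since $A$ is torsion-free, it suffices to show that the $\dbQ[T]$-module $M=A\otimes\dbQ$ is finite-dimensional.

By Lemma~\ref{lem:heredity}(i), $M$ is the union of the $T$-translates of a finite-dimensional subspace. As in Lemma~\ref{lem:length}, $M$ has finite composition length. Each composition factor is isomorphic to the quotient of $\dbQ[T]$ by a maximal ideal, and it is again a union of translates of a finite-dimensional subspace. So it is finite-dimensional by Lemma~\ref{lem:field}.
\end{proof}

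For a matrix $\gamma$, let $\Lambda(\gamma)$ be the multiplicative group generated by its eigenvalues. We need a consequence of the theory of generic elements of Prasad and Rapinchuk. Its relevance to normal coverings is pointed out in \cite{BCEL}.

\begin{Theorem}[{\cite[Proposition~3.5 and Remark~3.6]{CRRZ}}]
\label{thm:generic}
Let $G$ be a linear group in characteristic zero whose Zariski closure has non-trivial semisimple identity component. For any $\gamma_1,\ldots,\gamma_s\in G$ there exists $\gamma\in G$ such that $\Lambda(\gamma)$ is non-trivial and torsion-free and meets $\Lambda(\gamma_1)\cdots\Lambda(\gamma_s)$ trivially.
\end{Theorem}

\begin{Proposition}
\label{prop:lineargroup}
Let $G$ be a linear group in characteristic zero with a normal covering $H_1,\ldots,H_k$ by subgroups of finite rank. Then $G$ is virtually solvable and has finite rank.
\end{Proposition}
\begin{proof}
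Suppose that $G$ is not virtually solvable. After factoring out the solvable radical of its Zariski closure, we may assume that Theorem~\ref{thm:generic} applies to $G$.

A group of finite rank has no non-abelian free subgroup. So by the Tits alternative \cite{Ti} and the Lie--Kolchin theorem, each $H_i$ has a subgroup of finite index which is triangularizable over the algebraic closure. Its diagonal characters have images of finite rank. It follows that the group $\Lambda$ generated by all eigenvalues of all elements of $G$ has finite torsion-free rank. Hence there are $\gamma_1,\ldots,\gamma_s\in G$ with $\Lambda/\Lambda(\gamma_1)\cdots\Lambda(\gamma_s)$ periodic. This contradicts Theorem~\ref{thm:generic}.

Thus $G$ is virtually solvable and has a triangularizable subgroup of finite index. Proposition~\ref{prop:nilab} applies to this subgroup, with $N$ its group of unipotent elements.
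\end{proof}

\begin{Lemma}
\label{lem:metabelian}
Every normal covering of a finitely generated metabelian group has a member of finite index.
\end{Lemma}
\begin{proof}
Suppose that $H_1,\ldots,H_k$ is a normal covering of such a group $G$ by subgroups of infinite index. Let $A$ be an abelian normal subgroup with $G/A$ abelian. Passing to a finite index subgroup containing $A$, we may assume that each $H_iA$ equals $G$ or has infinite index. In the latter case put $X_i=H_iA$.

If $H_iA=G$, then $H_i\cap A$ is normal in $G$ and has infinite index in $A$. By a theorem of P.~Hall, finitely generated metabelian groups are residually finite. So $G$ has a normal subgroup $B_i$ with $H_i\cap A\leq B_i\leq A$ and $k<|A:B_i|<\infty$. Put $X_i=H_iB_i$.

Let $C$ be the intersection of the subgroups $C_G(A/B_i)$. It has finite index and contains $A$. By Lemma~\ref{lem:affine}, $C$ is the union of the $k$ subgroups $C\cap X_i$, each of index greater than $k$ in $C$. This contradicts Neumann's lemma.
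\end{proof}

\subsection{Residually finite groups}

We recall two facts about a residually finite group $H$ of finite rank.

First, $H$ is virtually locally solvable by a theorem of Lubotzky and Mann \cite{LM}. In a locally solvable group of finite rank some term of the derived series is periodic \cite[Lemma~10.39]{Ro1}. So $H$ has a finite subnormal series whose factors are infinite cyclic or periodic. The number $h(H)$ of infinite cyclic factors is an invariant. It is defined for all sections of $H$, is additive on extensions, and vanishes exactly on periodic groups.

Second, if $H$ is also finitely generated, then it is a virtually solvable minimax group. It therefore has a subgroup of finite index with nilpotent derived subgroup (see \cite[Chapters~5 and~10]{LR}).

Now let $G$ and $H_1,\ldots,H_k$ be as in Theorem~\ref{main:discrete}. The closures $\overline{H_i}$ in $\widehat G$ have finite rank. They form a normal covering of $\widehat G$, since the union of their conjugates is closed and contains $G$. By Theorem~\ref{main:profinite}(a), $\widehat G$ has finite rank. Let $G_p$ be the image of $G$ in $\widehat G(p)$. Compact $p$-adic analytic groups are linear over $\dbQ_p$, so by Proposition~\ref{prop:lineargroup} each $G_p$ is virtually solvable and has finite rank.

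\begin{proof}[Proof of Theorem~\ref{main:discrete}(b)]
Since $G_p$ is dense in $\widehat G(p)$, the algebra $L_p(\widehat G)$ is solvable and so equals $\fr(L_p(\widehat G))$. Hence large subgroups of $\widehat G$ are open, and Theorem~\ref{thm:large} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:discrete}(a)]
Let $F=\prod F_p$ be a normal pronilpotent subgroup of $\widehat G$ with virtually abelian quotient, and put $N=G\cap F$. For a set of primes $S$ let $N_S=N\cap\prod_{p\in S}F_p$. Let $N_0$ be the union of the $N_S$ over all finite $S$. We will show that $G/N_0$ and $N_0$ have finite rank.

For a normal subgroup $K$ of $G$ put
$$w(K)=\sum_{i=1}^kh(H_i\cap K)\leq w(G)<\infty.$$
If $L\leq K$ are normal, then $w(L)\leq w(K)$. By Lemma~\ref{lem:heredity}(i), equality holds if and only if $K/L$ is periodic.

{\it Step 1: $G/N_0$ has finite rank.} Let $x\in N$, and let $K_x$ be its normal closure in $G$. Suppose that $w([K_x,N])=w(K_x)$. Then the abelian group $K_x/[K_x,N]$ is periodic and generated by the conjugates of one element, so it has finite exponent $m$. Let $p\nmid m$, and let $P$ be the closure of the projection of $K_x$ to $F_p$. Then $P$ is normal in $F_p$ and $P/[P,F_p]$ is a pro-$p$ group of exponent dividing $m$. So $P=[P,F_p]$, which forces $P=1$. Hence $x\in N_0$.

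Thus, if $x\in N\setminus N_0$, then $w(K_x)\geq1$ and $w(K_{[x,y]})\leq w([K_x,N])<w(K_x)$ for all $y\in N$. By induction on $w(K_x)$, the coset $xN_0$ lies in the term with number $w(K_x)$ of the upper central series of $N/N_0$. So $N/N_0$ is nilpotent. It is torsion-free, because $x^m$ and $x$ have the same non-trivial components at all primes not dividing $m$. As $G/N$ is virtually abelian, $G/N_0$ has finite rank by Proposition~\ref{prop:nilab}.

{\it Step 2: $N_0$ has finite rank.} Choose a finite set $S$ with $w(N_S)$ maximal. Then $N_0/N_S$ is periodic. Let $T=N_0\cap\prod_{p\notin S}F_p$. Since $F_p$ embeds in $\widehat G(p)$, the group $N_0/T$ embeds in $\prod_{p\in S}G_p$ and so has finite rank.

The group $T$ is periodic, as $T\cap N_S=1$. A finitely generated subgroup of $T$ lies in a product of finitely many $F_p$. This product is virtually torsion-free, so the subgroup is finite. Therefore $\rk(T)\leq\rk(\widehat G)$.
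\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:discrete}(c)]
By (b) and the second fact above, $\widehat G$ has an open subgroup with nilpotent derived subgroup. Passing to a subgroup of finite index, we may therefore assume that $N=[G,G]$ is nilpotent. Put $N'=[N,N]$.

The group $G/N$ is a finite union of finitely generated subgroups, so it is finitely generated. Each $H_i/(H_i\cap N)$ is finitely presented, so $H_i\cap N$ is the normal closure in $H_i$ of a finite set. Hence $N/N'$ is a finitely generated $\dbZ[G/N]$-module, and $G/N'$ is finitely generated. By Lemma~\ref{lem:metabelian}, some $H_iN'$ has finite index in $G$.

Let $M=H_i\cap N$ and $m=|N:MN'|<\infty$. By multilinearity of commutators, the abelian group $\gamma_jN/(\gamma_jN\cap M\gamma_{j+1}N)$ has exponent dividing $m^j$. It has finite rank by (a), so it is finite. Hence $|M\gamma_jN:M\gamma_{j+1}N|$ is finite for all $j$, and so is $|N:M|$. Therefore $|G:H_i|=|G:H_iN|\,|N:M|$ is finite.
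\end{proof}

\section{Profinite groups with finite NCC}
\label{sec:NCC}

By \cite[Theorem~1.3]{BCEL}, the pro-$p$ groups with finite NCC are exactly those listed in Theorem~\ref{main:NCC}(iii). By \cite[Proposition~1.4]{BCEL}, Theorem~\ref{main:NCC} therefore holds for pronilpotent groups. The following lemma reduces the general case to this one.

\begin{Lemma}
\label{lem:pronilpotent}
A virtually pronilpotent profinite group has a normal covering by pronilpotent subgroups.
\end{Lemma}
\begin{proof}
Let $N$ be an open normal pronilpotent subgroup of $G$. There are finitely many subgroups $M\geq N$ with $M/N$ cyclic. For each of them it suffices to find a pronilpotent subgroup containing a conjugate of every $g$ with $M=N\la g\ra$.

The group $M$ is prosolvable. Call a family $(Q_p)$, indexed by all primes, a {\it system} if each $Q_p$ is a Hall $p'$-subgroup of $M$. By theorems of P.~Hall \cite[\S~9.2]{Ro2}, which pass to inverse limits, any two systems are conjugate, and the normalizer $\bigcap_pN_M(Q_p)$ of a system is pronilpotent. Given $g$ as above, let $g_{p'}$ be its $p'$-part. The subgroups $N_{p'}\overline{\la g_{p'}\ra}$ form a system normalized by $g$. So every such $g$ is conjugate into the normalizer of one fixed system.
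\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:NCC}]
Suppose that $G$ has finite NCC. By Corollary~\ref{cor:abelian} it has an open normal pronilpotent subgroup $N$. Since $N$ has finite NCC, it satisfies (ii), and hence so does $G$. A Sylow pro-$p$ subgroup of $G$ is isomorphic to an open subgroup of $G/N_{p'}$. So it has finite NCC, and (iii) holds.

Conversely, assume (i)--(iii). The class of groups listed in (iii) is closed under taking closed subgroups. This is clear except in the last case. There a subalgebra of $\fsl_1(D)$ has dimension $0$, $1$ or $3$, and a torsion-free analytic pro-$p$ group of dimension at most $1$ is procyclic. Thus every pronilpotent subgroup of $G$ satisfies (ii) and (iii) and so has finite NCC. By Lemma~\ref{lem:pronilpotent}, $G$ has finite NCC.
\end{proof}

\section{Connections with topology}
\label{sec:top}

Let $\calF$ be a class of groups closed under isomorphisms and subgroups. A model for $\calE_{\calF}(G)$ is a $G$-CW complex on which subgroups in $\calF$ have contractible fixed point sets and other subgroups fix no point. Juan-Pineda and Leary \cite{JPL} conjectured that, for the class of virtually cyclic groups, a finite model exists only when $G$ is virtually cyclic. This was proved for residually finite $G$ in \cite{BCEL}.

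Theorem~\ref{main:discrete} gives the analogous statement for many other classes. Examples are the virtually polycyclic groups, the finitely generated virtually nilpotent groups, and the groups which are virtually $\dbZ^m$ with $m\leq n$, for a fixed $n\geq1$.

\begin{Corollary}
Let $\calF$ be a class of virtually polycyclic groups which contains the cyclic groups and is closed under isomorphisms, subgroups and finite index overgroups. If a residually finite group $G$ has a model for $\calE_{\calF}(G)$ with finitely many orbits of $0$-cells, then $G\in\calF$.
\end{Corollary}
\begin{proof}
The fixed point set of a cyclic subgroup is a non-empty subcomplex, so it contains a $0$-cell. Hence the stabilizers of representatives of the orbits of $0$-cells form a normal covering of $G$ by subgroups in $\calF$. By Theorem~\ref{main:discrete}(c), one of them has finite index.
\end{proof}

\end{document}
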